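\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bs}[1]{[\![#1]\!]}

\begin{document}

\title{Decay, reversal and survival of the imbalance between maxima and minima upon coarse-graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Gaussian field that is averaged over a length $l$ generally has unequal numbers of maxima and minima. In the plane, this imbalance has been argued to fade as $1/l$. We determine it rigorously for polynomial and increasing functions of a Gaussian field, in any dimension $d\ge2$ and for any strength of the nonlinearity. For short-range correlations it decays as $l^{-d/2}$, with an explicit constant whose sign can be reversed by changing the averaging kernel. For correlations that fall off as $r^{-a}$ with $a<d$, it generically decays as $l^{-a/2}$. For the square of a Gaussian field it need not decay at all. The calculations rest on a formula that gives the leading correction to the density of every type of critical point in terms of one number.
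\end{abstract}

\maketitle

\section{Introduction}

The critical points of a random field offer a simple way to probe its statistics. For Gaussian fields their densities are classical \cite{Longuet,BBKS} and have now been reduced to one-dimensional integrals in every dimension \cite{KMI}. Such fields have as many maxima as minima, so an imbalance $\Delta n=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$ signals a nonlinear mechanism.

For nearly Gaussian fields, the imbalance has been computed through formal expansions in cumulants, in two dimensions \cite{PPG,BTVkpz} and in three \cite{GPP}. In \cite{Matsubara}, the first correction to the density of peaks was written for any dimension as a sum of separate Gaussian integrals, and worked out for $d\le3$. A related expansion for the Euler characteristic was obtained in \cite{KM}. Coarse-graining was studied by Beuman, Turner and Vitelli \cite{BTV}. They argued from the central limit theorem that a planar field with a finite correlation length has $\Delta n\simeq c_hc_f/l$, where $c_h$ is set by the field and $c_f$ by the kernel. They evaluated this for a Gaussian kernel and $h=H+\eps H^2$, with $H$ Gaussian, to first order in $\eps$.

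In the present work, we go beyond these results in three ways. First, we show that the leading non-Gaussian correction factorizes, for every dimension and every type of critical point [Eqs.~\eqref{eq:first} and \eqref{eq:Lambda}]. Second, for fields $h=F(H)$ we prove an expansion of the densities to all orders, with no smallness condition on $F$ [Eq.~\eqref{eq:expansion}]. This establishes the law of \cite{BTV} for these fields, extends it to all dimensions and bounds its error [Eq.~\eqref{eq:short}]. Third, we find behavior that this law does not describe. Long-range correlations change the exponent [Eqs.~\eqref{eq:long} and \eqref{eq:b}], and they can keep the imbalance away from zero as $l\to\infty$ [Eq.~\eqref{eq:square}]. We also find that the sign of $c_f$ depends on the kernel [Eq.~\eqref{eq:cf}].

The limit laws for averages of $F(H)$ are well known \cite{BM,DM}. Counting critical points requires more, because it involves a probability density at one prescribed value of the gradient. Convergence of densities and Edgeworth expansions for Gaussian functionals have been developed with Malliavin calculus in \cite{HNTX,HMP,ENP,MPS}. We follow the general strategy of those works and derive the estimates needed here. All results are analytical.

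The paper proceeds as follows. Section~\ref{sec:fields} gives the leading correction to the densities. Section~\ref{sec:cg} justifies the expansion for coarse-grained fields, and section~\ref{sec:limit} extracts the large scale behavior. Explicit cases are treated in section~\ref{sec:examples}. Section~\ref{sec:concl} collects the results.

\section{Gaussian and non-Gaussian fields}
\label{sec:fields}

\subsection{Gaussian fields}

Let $u$ be a homogeneous and isotropic field in $d\ge2$ dimensions, where isotropy includes reflections. We take $u$ to be of class $C^3$, with derivatives that have finite moments. With $\sigma_1^2=\la|\nabla u|^2\ra$ and $\sigma_2^2=\la(\nabla^2u)^2\ra$, define
\begin{equation}
G=\sqrt d\,\nabla u/\sigma_1,\qquad M_{ij}=\partial_i\partial_ju/\sigma_2,\qquad J=\tr M .
\end{equation}
Then $G$ has unit covariance and is uncorrelated with $M$, and
\begin{equation}
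\la M_{ij}M_{mn}\ra=(\delta_{ij}\delta_{mn}+\delta_{im}\delta_{jn}+\delta_{in}\delta_{jm})/d_2,\qquad d_2\equiv d(d+2).
\end{equation}
In particular $\la J^2\ra=\la\tr M^2\ra=1$.

The index $k$ of a critical point is the number of negative eigenvalues of $M$, so minima have $k=0$ and maxima have $k=d$. Let $\psi_k(M)=|\det M|$ if $M$ has index $k$, and $\psi_k(M)=0$ otherwise. The Kac--Rice formula expresses the density of these points through the joint probability density $p(G,M)$:
\begin{equation}
n_k=(\sqrt d\,\sigma_2/\sigma_1)^d\int\rd M\,\psi_k(M)\,p(0,M).
\label{eq:KR}
\end{equation}
It is proved for our fields in section~\ref{sec:count}. The label $0$ on $p_0$, $n_k^0$ and $\la\cdot\ra_0$ will refer to the Gaussian law with the same covariance. We need the mean Laplacian at a Gaussian critical point,
\begin{equation}
\mu_k=\la J\psi_k\ra_0/\la\psi_k\ra_0 .
\end{equation}
These numbers depend on $d$ and $k$ only. They obey $\mu_{d-k}=-\mu_k$, and $\mu\equiv\mu_0$ is positive. For $d=2$, averaging $\psi_0$ at fixed $J>0$ gives a multiple of $J^2-1+e^{-J^2}$, whence $\mu=\frac43\sqrt{6/\pi}$.

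The imbalances to be studied are
\begin{equation}
\Delta n_k=\frac{n_{d-k}-n_k}{n_{d-k}+n_k},\qquad \Delta n=\Delta n_0 .
\end{equation}

\subsection{Non-Gaussian fields}

The first Edgeworth approximation to $p$ is $p_0(1+P_1)$, where $P_1$ is the cubic Hermite polynomial whose coefficients are the third moments divided by $6$. We now evaluate its contribution to Eq.~\eqref{eq:KR}.

Let $Y=-\nabla_M\ln p_0=\frac{d_2}2\big(M-\frac{J}{d+2}I\big)$. Then $M=(2Y+I\tr Y)/d_2$ and $\tr Y=dJ$. Moments with an odd number of factors $G$ vanish by reflection symmetry, so
\begin{equation}
P_1(0,M)=-\tfrac12\la|G|^2J\ra\,J+\tfrac16\mathcal H(M).
\label{eq:P1}
\end{equation}
Here $\mathcal H$ is the Hermite polynomial of the cubic form $\mathcal T(B)=\la(\tr BM)^3\ra$ on symmetric matrices. By isotropy it equals $\mathcal T(Y)$ minus a multiple of $J$, and the multiple is fixed by $\la J\mathcal H\ra_0=0$.

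Isotropy also makes $\mathcal T$ a combination of $(\tr B)^3$, $\tr B\tr B^2$ and $\tr B^3$. Homogeneity adds a constraint. A $3\times3$ principal minor of a Hessian is a divergence, so the sum $e_3(M)$ of these minors has zero mean:
\begin{equation}
6\la e_3(M)\ra=\la J^3-3J\tr M^2+2\tr M^3\ra=0 .
\label{eq:e3}
\end{equation}
This is a linear condition on $\mathcal T$. To solve it, let $\xi$ be a standard Gaussian vector. The polynomial $e_3(tI+\xi\xi^T)$ has no constant or linear term in $t$. Hence the constant and linear terms of the third-moment form of $tI+\xi\xi^T$ both satisfy the condition. They are proportional to
\[
8\tr B^3+6\tr B\tr B^2+(\tr B)^3\qquad\text{and}\qquad\tr B\,[2\tr B^2+(\tr B)^2].
\]
These two forms are independent. For $d\ge3$ they span the solutions, because $(\tr B)^3$ is not a solution. For $d=2$ they span all invariant cubic forms. We may therefore write
\begin{equation}
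\mathcal T(B)=\frac{c_1}{d_2^2}\big[4\tr B^3+4\tr B\tr B^2+(\tr B)^3\big]+\frac{c_2}{d\,d_2}\tr B\,\big[2\tr B^2+(\tr B)^2\big].
\label{eq:T}
\end{equation}
Equivalently, $\mathcal T(Y)=\tr(VY)$ with $V=c_1M^2+c_2JM$.

View $V$ as a vector field on symmetric matrices. Its divergence is a multiple of $J$, and Gaussian integration by parts gives $\la J[\tr(VY)-\operatorname{div}V]\ra_0=\la\tr V\ra_0=c_1+c_2$. It follows that
\[
\mathcal H=\tr(VY)-\operatorname{div}V-(c_1+c_2)J .
\]
The function $\psi_k$ vanishes where the index changes. It is thus locally Lipschitz, with gradient $\psi_kM^{-1}$, and we may integrate by parts against it as well. Since $\tr(M^{-1}V)=(c_1+dc_2)J$, we get
\begin{equation}
\la\psi_k\mathcal H\ra_0=(d-1)\,c_2\,\la J\psi_k\ra_0 .
\end{equation}
Both terms of Eq.~\eqref{eq:P1} are therefore proportional to $\mu_k$ after averaging.

To find $c_2$, evaluate Eq.~\eqref{eq:T} at $B=I$ and at the projector on the first axis. This gives $\la J^3\ra=c_1/d+c_2$ and $d_2^2\la M_{11}^3\ra=9c_1+3(d+2)c_2$, so that
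\[
6(d-1)c_2=9d\la J^3\ra-d_2^2\la M_{11}^3\ra .
\]
Averaging over the direction of the axis and using Eq.~\eqref{eq:e3} gives $d_2(d+4)\la M_{11}^3\ra=18\la J\tr M^2\ra-3\la J^3\ra$.

In summary, for every $d\ge2$ and every index $k$, the first-order term changes $n_k^0$ into
\begin{equation}
n_k^0\,(1-\mu_k\Lambda),
\label{eq:first}
\end{equation}
where $\Lambda$ does not depend on $k$ and is given by
\begin{equation}
\Lambda=\frac d2\,\frac{\la|\nabla u|^2\nabla^2u\ra}{\sigma_1^2\sigma_2}
+\frac{d\,\big[3(d+2)\la u_{ij}u_{ij}\nabla^2u\ra-(2d+7)\la(\nabla^2u)^3\ra\big]}{6(d+4)\,\sigma_2^3}.
\label{eq:Lambda}
\end{equation}

For $d=2$ and $d=3$ this reproduces the combinations of moments found in \cite{PPG,GPP}. In the notation of \cite{BTV}, the planar case reads $\mu\Lambda=\sqrt{6/\pi\alpha}\,\big(\frac43\frac\beta\sigma+\frac49\frac\delta\alpha-\frac{10}{27}\frac\gamma\alpha\big)$. The general formula printed in \cite{BTV} has $\gamma$ and $\delta$ interchanged, but the example there agrees with this one.

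A Fourier form of $\Lambda$ will be useful. For wave vectors with $q_1+q_2+q_3=0$, introduce the symmetric polynomials
\begin{equation}
T=q_1^2+q_2^2+q_3^2,\qquad\Omega=q_1^2q_2^2-(q_1\cdot q_2)^2,\qquad\Pi=q_1^2q_2^2q_3^2 .
\end{equation}
The three moments in Eq.~\eqref{eq:Lambda} have the symmetrized symbols $-\frac23\Omega$, $\frac13T\Omega-\Pi$ and $-\Pi$. Writing $\bs{Q}$ for the integral of $Q$ against the bispectrum of $u$, we obtain
\begin{equation}
\Lambda=\frac{d}{6(d+4)\sigma_2^3}\Big\{(d+2)\bs{T\Omega}-2(d+4)\frac{\sigma_2^2}{\sigma_1^2}\bs{\Omega}-(d-1)\bs{\Pi}\Big\}.
\label{eq:Fourier}
\end{equation}

\section{Coarse-graining}
\label{sec:cg}

\subsection{Setup}

Let $H$ be a centered, homogeneous and isotropic Gaussian field with continuous covariance $C$ and $C(0)=1$. We assume that its spectral measure is at least a positive multiple of Lebesgue measure on some ball $|q|\le q_0$. The non-Gaussian field and its coarse-grained version are
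\begin{equation}
h=F(H),\qquad\tilde h(r)=l^{-d}\int\rd x\,f\Big(\frac{r-x}l\Big)h(x).
\end{equation}
The kernel $f$ is radial, of class $C^3$ and of unit integral. Its derivatives up to third order decay at least exponentially. We allow two classes of functions $F$:
\begin{itemize}
\item $F$ is any nonconstant polynomial.
\item $F$ is smooth with $F'>0$, and $1/F'$ and each derivative of $F$ grow at most exponentially. In this case we also require the first and second derivatives of $f$ to be polynomials times one common function $f_0\ge0$. This holds for the Gaussian kernel and for $f\propto(1-r^2)_+^n$ with $n>3$.
\end{itemize}
We write $m_j=\la F^{(j)}(H)\ra$ and distinguish two regimes, each with its own small parameter $\eta$:
\begin{itemize}
\item \emph{Short range}: $\int|C|<\infty$, and $\eta^2=l^{-d}$.
\item \emph{Long range}: $C(r)\sim Ar^{-a}$ with $A>0$ and $0<a\le d$, and $m_1\ne0$. Here $\eta^2=l^{-a}$ for $a<d$, and $\eta^2=l^{-d}\ln l$ for $a=d$.
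\end{itemize}
The covariance $(1+r^2)^{-a/2}$ is an example that meets the spectral assumption.

Let $Z$ collect the gradient and Hessian of $u(y)=\tilde h(ly)/\eta$ at $y=0$. For a unit vector $\theta$, the projection $X=\theta\cdot Z$ has the form
\begin{equation}
X=\eta^{-1}l^{-d}\int\rd x\,\varphi(x/l)\,[h(x)-\la h\ra],
\label{eq:X}
\end{equation}
where $\varphi$ is a combination of first and second derivatives of $f$. Its Fourier transform is $\hat f$ times a nonzero polynomial, so $\varphi\ne0$. Below, $l$ is large, and $c,K$ are positive constants that do not depend on $l$ or $\theta$. In both regimes,
\begin{equation}
\sup_x\;l^{-d}\int\rd x'\,|\varphi(x'/l)\,C(x-x')|\le K\eta^2 .
\label{eq:leaf}
\end{equation}

\subsection{Cumulants}

The two-point cumulant of $h$ is $C_2=\sum_{j\ge1}m_j^2C^j/j!$. In the short-range regime, dominated convergence gives
\begin{equation}
\la X^2\ra\to I_2\int\varphi^2,\qquad I_2=\int\rd y\,C_2(0,y).
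\label{eq:varS}
\end{equation}
Each $\int C^j$ is the value at zero of a convolution power of the spectrum, so $I_2>0$.

In the long-range regime, $\eta^{-2}l^{-d}\int\rd x\,C(ly-x)\varphi(x/l)$ converges boundedly to $(\mathcal R\varphi)(y)$. Here $\mathcal R$ is convolution with $A|y|^{-a}$ if $a<d$. If $a=d$, it is multiplication by $A\omega_d$, with $\omega_d$ the area of the unit sphere. In $C_2=m_1^2C+O(C^2)$ the second term is negligible, because $C$ vanishes at infinity and bounded separations contribute $O(l^{-d}\eta^{-2})=o(1)$. Thus
\begin{equation}
\la X^2\ra\to m_1^2\int\varphi\,\mathcal R\varphi>0 .
\label{eq:varL}
\end{equation}
In both regimes, $c\le\la X^2\ra\le K$.

For the higher cumulants we use Malliavin calculus \cite{Nualart}. The derivative $D$ acts as $DH(x)=e_x$, where the $e_x$ are Hilbert space vectors with $e_x\cdot e_{x'}=C(x-x')$. Let $L$ be the Ornstein--Uhlenbeck generator and $R_j=(j-L)^{-1}$ for $j\ge1$. These operators are contractions on every $L^p$. They satisfy $DR_j=R_{j+1}D$, and $\operatorname{Cov}(U,U')=\la DU\cdot R_1DU'\ra$. Following \cite{NP}, define
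\[
\Gamma_0=X,\qquad\Gamma_{j+1}=DX\cdot R_1D\Gamma_j .
\]
The cumulants of $X$ are then $\kappa_{j+1}=j!\,\la\Gamma_j\ra$.

By induction, $\Gamma_j$ is a finite sum of terms
\begin{equation}
\eta^{-n}l^{-nd}\int\prod_{i=1}^n\rd x_i\,\varphi(x_i/l)\prod_{(i,i')}C(x_i-x_{i'})\;U(x_1,\dots,x_n),\qquad n=j+1,
\end{equation}
in which the pairs $(i,i')$ form a tree. The factor $U$ is built from derivatives of $F$ at the $H(x_i)$ by products and by the operators $R_j$. Indeed, $DU=\sum_iU_ie_{x_i}$ with $U_i$ of the same kind, so each step adds one leaf. Every such $U$ is bounded in every $L^p$, uniformly in the $x_i$. Removing the leaves one at a time with Eq.~\eqref{eq:leaf} bounds the term by $K\eta^{n-2}$. Hence
\begin{equation}
\|\Gamma_j\|_p\le K_{j,p}\,\eta^{j-1}.
\label{eq:Gamma}
\end{equation}

The same count applies to $|D^jX|^2$, which has two vertices once surplus factors $|C|\le1$ are dropped. All Sobolev norms of $X$ are therefore bounded. The squared length of $D(|DX|^2)$ is a sum of trees with four vertices, and is $O(\eta^2)$ in every $L^p$. Now use the Poincar\'e inequality $\|U-\la U\ra\|_p\le K_p\|DU\|_p$ for $p\ge2$ \cite{NPR}, together with $\la|DX|^2\ra\ge\la X^2\ra$. For some $c>0$ and every $p$, we find
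\begin{equation}
\Pr(|DX|^2<c)\le K_p\,\eta^p .
\label{eq:bad}
\end{equation}

\subsection{Smoothness of the distribution}

A smooth probability density follows from negative moments of $|DX|$. We first establish the crude bound
\begin{equation}
\la|DX|^{-p}\ra\le K_p\,l^{K_p}\qquad\text{for every }p .
\label{eq:crude}
\end{equation}
For a function $U(y)$, put $\|U\|_l=|\int\rd x\,U(x/l)e_x|$. Then $|DX|=\eta^{-1}l^{-d}\|\varphi(y)F'(H(ly))\|_l$. For $l\ge1/q_0$, the spectral assumption gives
\begin{equation}
\|U\|_l^2\ge c\,l^d\int_{|q|\le1}\rd q\,|\hat U(q)|^2,\qquad\text{and so}\qquad\Big|\int U\phi\Big|\le K_\phi\,l^{-d/2}\|U\|_l
\label{eq:band}
\end{equation}
for every Schwartz function $\phi$ whose transform is supported in the unit ball. Fix one such function $\phi\ge0$, not identically zero. It is analytic, hence nonzero almost everywhere. Its products with polynomials have the same Fourier support.

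Suppose that $F$ is in the increasing class, so that $\varphi=Pf_0$ with $P$ a polynomial. Testing against $P\phi$ gives
\[
|DX|\ge c\,l^{-d/2}\int\rd y\,P^2f_0\,\phi\,F'(H(ly)).
\]
The weight $P^2f_0\phi$ is nonnegative and its integral is bounded below. Jensen's inequality and $\la F'(H)^{-p}\ra<\infty$ then give Eq.~\eqref{eq:crude}.

Suppose next that $F'$ is a polynomial of degree $b$. If $b=0$, then $|DX|^2=\la X^2\ra$ and there is nothing to prove. Otherwise, fix an integer $N$. Take independent standard Gaussian vectors $\xi_1,\dots,\xi_b$ with $N$ components each, and form
\begin{equation}
H'(ly)=c_N\,l^{-d/2}\,\phi(y)\sum_{j=1}^b\sum_{n=0}^{N-1}\xi_{jn}\,y_1^{\,nN^{j-1}} .
\end{equation}
For $c_N$ small enough, Eq.~\eqref{eq:band} shows that the covariance of $H'$ is dominated by $C$ as a quadratic form. We may thus write $H=H'+H''$ in law, with $H''$ independent, and condition on $H''$.

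We now decouple, as in \cite{CTV}. Let $\xi_j'$ be independent copies of the $\xi_j$. Choosing $\xi_j$ or $\xi_j'$ for each $j$ produces $2^b$ versions of $DX$. By $b$ applications of the Cauchy--Schwarz inequality, $\Pr(|DX|<\eps\,|\,H'')^{2^b}$ is at most the probability that all versions have length below $\eps$. Their alternating sum then has length below $2^b\eps$. Only the leading coefficient of $F'$ survives in this sum. Its length is a fixed positive multiple of $\eta^{-1}l^{-d-bd/2}\|U\|_l$, where
\[
U=\varphi\,\phi^b\,Q(y_1),\qquad Q(t)=\prod_{j=1}^b\sum_{n=0}^{N-1}(\xi_{jn}-\xi'_{jn})\,t^{nN^{j-1}} .
\]
The exponents that arise on expanding $Q$ are distinct, so its coefficient vector has length $\prod_j|\xi_j-\xi_j'|$. If $Q\ne0$, then $\hat U$ is analytic and nonzero. Compactness and Eq.~\eqref{eq:band} give $\|U\|_l\ge c\,l^{d/2}\prod_j|\xi_j-\xi_j'|$. Each factor has a finite negative moment of order $N-1$, so
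\begin{equation}
\Pr(|DX|<\eps)\le K_N\big(l^{(b+1)d/2}\eps\big)^{(N-1)/2^b}.
\end{equation}
Since $N$ is arbitrary, Eq.~\eqref{eq:crude} follows.

We can now remove the powers of $l$. By the Cauchy--Schwarz inequality,
\[
\la|DX|^{-p}\ra\le c^{-p/2}+\la|DX|^{-2p}\ra^{1/2}\Pr(|DX|^2<c)^{1/2},
\]
which is bounded uniformly in $l$ by Eqs.~\eqref{eq:bad} and \eqref{eq:crude}. Repeated integration by parts (\cite{Nualart}, Proposition 2.1.4) yields
\begin{equation}
|\la We^{itX}\ra|\le K_j\,(1+|t|)^{-j}\qquad\text{for every }j .
\label{eq:decay}
\end{equation}
Here $W$ is any Malliavin-smooth variable, and $K_j$ depends only on Sobolev norms of $W$ and $X$ and on negative moments of $|DX|$. For $W=1$ the bound is uniform in $l$. In particular, $Z$ has a smooth density. At a fixed $l$, Eq.~\eqref{eq:crude} alone suffices for Eq.~\eqref{eq:decay}, and for polynomials of degree at least two its proof did not use $m_1\ne0$.

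\subsection{Counting critical points}
\label{sec:count}

Fix $l$. The gradient of $u$ is of class $C^2$ and has a bounded density. Degenerate critical points are therefore almost surely absent (\cite{AW}, Proposition 6.5). To prove Eq.~\eqref{eq:KR}, let
\[
W(y)=\int_{|y'-y|\le1}\rd y'\,(u_{ijm}u_{ijm})^d .
\]
Choose three continuous cutoffs. The first, $\chi_1(y)\ge0$, has compact support and unit integral. The second, $\chi_2$, takes values in $[0,1]$ and has compact support among the nonsingular matrices of index $k$. The third, $\chi_3$, decreases from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. Set
\[
\mathcal N(v)=\sum_{y:\,\nabla u(y)=v}\chi_1(y)\,\chi_2(M(y))\,\chi_3(W(y)/R).
\]
Where $W\le2R$, Morrey's inequality gives the Hessian a deterministic modulus of continuity. The points that contribute are thus a deterministic distance apart, and $\mathcal N(v)$ is bounded. It is continuous in $v$ by the implicit function theorem. Hence $\la\mathcal N(v)\ra$ is continuous.

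By the area formula and homogeneity, $\la\mathcal N(v)\ra$ is the density at $v$ of the law of $\nabla u$ weighted by $|\det u_{ij}|\,\chi_2\chi_3$. Omitting $\chi_3$ gives another continuous density. The two differ by $O(1/R)$ at every $v$, since $1-\chi_3\le W/R$ and the law weighted by $W$ has a bounded density by Eq.~\eqref{eq:decay}. Set $v=0$, let $R\to\infty$, and let $\chi_2$ increase to the indicator of index $k$. Monotone convergence gives Eq.~\eqref{eq:KR}.

\subsection{Expansion of the densities}
\label{sec:expansion}

Let $\chi(t)=\la e^{itX}\ra$. What follows uses only that $\eta$ is small and that
\begin{equation}
c\le\la X^2\ra\le K,\qquad\la|\Gamma_j|\ra\le K_j\eta^{j-1},\qquad|\chi(t)|\le K_j(1+|t|)^{-j}.
\label{eq:three}
\end{equation}
For a given order of the expansion, only finitely many $j$ are needed.

The covariance formula gives $\la\Gamma_je^{itX}\ra=\la\Gamma_j\ra\chi+it\la\Gamma_{j+1}e^{itX}\ra$. Iterating it, we find
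\begin{equation}
\chi'=\Phi_n'\,\chi+O(\eta^{n+1}|t|^{n+2}),\qquad\Phi_n(t)=\sum_{j=2}^{n+2}\kappa_j\frac{(it)^j}{j!}.
\end{equation}
For $|t|\le\eta^{-1/2}$, the real part of $\Phi_n$ decreases with $|t|$. Solving the equation gives $\chi-e^{\Phi_n}=O(\eta^{(n-1)/2})$ in this range. Taking $n$ large makes this smaller than any given power of $\eta$.

Now expand $e^{\Phi_n}$ about its Gaussian part, assigning order $j-2$ to $\kappa_j$. The remainder after order $s$ is at most $K\eta^{s+1}e^{-ct^2}$. For $|t|>\eta^{-1/2}$, both $\chi$ and the expansion have integrals smaller than any given power of $\eta$. Fourier inversion gives, uniformly,
\begin{equation}
p=p_0\,(1+P_1+\dots+P_s)+O(\eta^{s+1}).
\label{eq:density}
\end{equation}
The Edgeworth polynomial $P_j$ has coefficients $O(\eta^j)$ and parity $(-1)^j$.

The error must still be integrated against $\psi_k$. By Eq.~\eqref{eq:three}, $p$ is uniformly Lipschitz and has bounded moments. A value $p(z)=\eps$ forces a probability of at least $c\,\eps^{1+\dim Z}$ near $z$, so $p$ decays faster than any power, uniformly. Apply Eq.~\eqref{eq:density} at order $2s+1$ and take the geometric mean of the two bounds. The error becomes $O(\eta^{s+1})$ times an arbitrary negative power of $1+|z|$. The terms of orders $s+1$ to $2s+1$ obey the same bound.

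In summary, in both regimes and for every $s\ge1$, the critical points of $\tilde h$ satisfy
\begin{equation}
n_k=n_k^0\Big[1-\mu_k\Lambda+\sum_{j=2}^sE_{kj}+O(\eta^{s+1})\Big],\qquad E_{kj}=\frac{\la\psi_kP_j(0,M)\ra_0}{\la\psi_k\ra_0}=O(\eta^j).
\label{eq:expansion}
\end{equation}
Here $n_k^0$, $\Lambda$ and $P_j$ are formed from the exact cumulants of $\tilde h$. Parity gives $E_{d-k,j}=(-1)^jE_{kj}$. The second order therefore cancels from the imbalance, and
\begin{equation}
\Delta n_k=\mu_k\Lambda+O(\eta^3).
\label{eq:imbalance}
\end{equation}

\section{Large scale limit}
\label{sec:limit}

It remains to find the third moments that enter $\Lambda$. Write $C_{12}=C(x_1-x_2)$ and so on. The three-point cumulant of $h$ satisfies
\begin{equation}
C_3(x_1,x_2,x_3)=\sum_{\rm cyclic}C_{12}C_{13}\big[m_1^2m_2+O(|C_{12}|+|C_{13}|+|C_{23}|)\big].
\label{eq:C3}
\end{equation}
To see this, multiply the three correlations by $t\in[0,1]$. Differentiating a Gaussian average with respect to $C_{12}$ amounts to differentiating in $H(x_1)$ and $H(x_2)$. The cumulant and its first $t$-derivative thus vanish at $t=0$. With subscripts labeling the points, its second derivative consists of the terms $2C_{12}C_{13}\la F_1''F_2'F_3'\ra$ and $C_{12}^2\la F_1''F_2''(F_3-\la h\ra)\ra$ and their cyclic images. By the same differentiation rule, the first average is $m_1^2m_2$ up to the stated error, and the second is $O(|C_{13}|+|C_{23}|)$. Taylor's formula gives Eq.~\eqref{eq:C3}.

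\subsection{Short-range correlations}

In this regime, Eq.~\eqref{eq:C3} shows that $C_3(0,y,z)$ is integrable. Call its integral $I_3$. As in \cite{BTV},
\begin{equation}
\la X^3\ra=\eta\iint\rd y\,\rd z\,C_3(0,y,z)\int\rd v\,\varphi(v)\varphi(v+y/l)\varphi(v+z/l)=\eta\Big[I_3\int\varphi^3+o(1)\Big].
\label{eq:thirdS}
\end{equation}
If $\int r^2|C|<\infty$, then $C_2$ and $C_3$ have finite second moments. The inner integral has bounded second derivatives in $y/l$ and $z/l$, and its linear term drops out by reflection symmetry. The errors in Eqs.~\eqref{eq:varS} and \eqref{eq:thirdS} are then $O(l^{-2})$.

Let $\lambda_f$ be the right-hand side of Eq.~\eqref{eq:Lambda} with $u$ replaced by $f$ and every average, including those in $\sigma_1$ and $\sigma_2$, replaced by an integral over space. Polarizing in $\varphi$ and using Eq.~\eqref{eq:imbalance}, we obtain
\begin{equation}
\Delta n_k=\mu_k\,\lambda_f\,c_h\,l^{-d/2}+o(l^{-d/2}),\qquad c_h=I_3/I_2^{3/2}.
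\label{eq:short}
\end{equation}
The error is $O(l^{-d/2-2})$ when $\int r^2|C|<\infty$. For $d=2$ and $k=0$ this is the law of \cite{BTV}, with $c_f=\mu\lambda_f$ and an error $O(l^{-3})$.

\subsection{Long-range correlations}

Here $I_2$ diverges. The main term of Eq.~\eqref{eq:C3} gives
\begin{equation}
\la X^3\ra=\eta\Big[3m_1^2m_2\int\varphi\,(\mathcal R\varphi)^2+o(1)\Big].
\label{eq:thirdL}
\end{equation}
To check the error, fix a large distance $R$. Configurations in which all three separations exceed $R$ contribute at most $K\eta\sup_{r>R}|C(r)|$, by Eq.~\eqref{eq:leaf}. The others contribute $O(R^d\eta^{-1}l^{-d})=o(\eta)$.

Let $s_l$ be the standard deviation of the coarse-grained Gaussian field $\tilde H$, so that $s_l^2\sim\eta^2\int f\mathcal Rf$. Inserting Eqs.~\eqref{eq:varL} and \eqref{eq:thirdL} into $\Lambda$ leads to
\begin{equation}
\Delta n_k=\mu_k\,b_f(a)\,\frac{m_2}{|m_1|}\,s_l+o(s_l),
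\label{eq:long}
\end{equation}
where $b_f(a)$ depends only on $f$, $a$ and $d$. For $a<d$ the decay is thus $l^{-a/2}$, and for $a=d$ it is $l^{-d/2}\sqrt{\ln l}$, provided that $m_2b_f(a)\ne0$. However strong the nonlinearity is, it enters only through $m_2/|m_1|$.

\section{Examples}
\label{sec:examples}

\subsection{Gaussian kernel}

Take $f=(4\pi)^{-d/2}e^{-r^2/4}$, as in \cite{BTV}. For $a<d$,
\begin{equation}
s_l^2\sim A\,\frac{\Gamma((d-a)/2)}{\Gamma(d/2)}\,(8l^2)^{-a/2}.
\end{equation}
A Gaussian filter and a power-law spectrum lead to hypergeometric series, as is known for other skewness parameters \cite{Matsubara94}. Since $\Lambda$ is scale invariant, we may choose units in which $\hat f=e^{-q^2/2}$. Put $\nu=a/2$. The spectral measure $S$ of $\mathcal R$ is proportional to $|q|^{a-d}\rd q$. We normalize it so that $x=q^2$ has the weight $x^{\nu-1}\rd x/\Gamma(\nu)$. This corresponds to $s_l=1$, and we also set $m_1=m_2=1$. Then $\sigma_1^2=\nu$, $\sigma_2^2=\nu(\nu+1)$, and for symmetric $Q$,
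\[
\bs{Q}=3\iint S(\rd q_1)S(\rd q_2)\,Q\,e^{-T/2},\qquad T/2=q_1^2+q_2^2+q_1\cdot q_2 .
\]
Rescaling the wave vectors shows that $\bs{T\Omega}=4(\nu+1)\bs\Omega$. For the remaining integrals, expand $e^{-q_1\cdot q_2}$. The cosine of the angle between $q_1$ and $q_2$ has the even moments $(1/2)_n/(d/2)_n$, where $(x)_n$ is the rising factorial. This gives
\begin{equation}
\bs\Omega=3\nu^2\sum_{n\ge0}\frac{d-1}{d+2n}\,t_n,\qquad\bs\Pi=6\nu^2\sum_{n\ge0}(\nu+1-n)\,t_n,\qquad t_n=\frac{(\nu+1)_n^2}{4^n\,n!\,(d/2)_n}.
\end{equation}
The braces in Eq.~\eqref{eq:Fourier} become
\[
2d(\nu+1)\bs\Omega-(d-1)\bs\Pi=6(d-1)\nu^2\sum_{n\ge1}t_n\,\frac{n\,(d/2+n-\nu-1)}{d/2+n}.
\]
Shifting $n$ by one, we arrive at
\begin{equation}
b_f(a)=\frac{(d-1)\sqrt{\nu(\nu+1)}}{(d+2)(d+4)}\sum_{n\ge0}\Big(n+\frac{d-a}2\Big)\frac{(\nu+2)_n^2}{4^n\,n!\,(d/2+2)_n}.
\label{eq:b}
\end{equation}
No term is negative, so $b_f(a)>0$ for all $0<a\le d$. The exponent in Eq.~\eqref{eq:long} is therefore attained whenever $m_2\ne0$, and maxima prevail if $m_2>0$.

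At $a=d$ the series is binomial, and $b_f(d)=\frac4{27}d(d-1)(4/3)^{d/2}/\sqrt{d_2}$. In that case $\mathcal R$ is a constant, so Eqs.~\eqref{eq:varL} and \eqref{eq:thirdL} have the short-range form. Comparing the two gives $\lambda_f=\frac13b_f(d)(\int f^2)^{1/2}$, or
\begin{equation}
\lambda_f=\frac{4d(d-1)}{81\sqrt{d(d+2)}}\Big(\frac2{9\pi}\Big)^{d/4}.
\end{equation}
For $d=2$ we recover the value $c_f=2^{9/2}/(3^{11/2}\pi)$ of \cite{BTV}.

\subsection{Strong nonlinearities}

For $h=H+\eps H^2$ one has exactly $C_2=C+2\eps^2C^2$ and $C_3=2\eps\sum_{\rm cyclic}C_{12}C_{13}+8\eps^3C_{12}C_{13}C_{23}$. In the plane, with $C=e^{-k_0^2r^2/2}$, the integrals are $I_2=2\pi(1+\eps^2)/k_0^2$ and $I_3=24\pi^2\eps(1+\frac49\eps^2)/k_0^4$. For the Gaussian kernel and every real $\eps$, it follows that
\begin{equation}
\Delta n=\frac{64}{81\sqrt{3\pi}}\,\frac{\eps\,(1+\frac49\eps^2)}{(1+\eps^2)^{3/2}}\,\frac1{k_0l}+O(l^{-3}).
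\end{equation}
The term linear in $\eps$ is the large scale result of \cite{BTV}.

The deterministic Kardar--Parisi--Zhang equation $\partial_th=\nabla^2h+g|\nabla h|^2$, with $g>0$ and $h=H$ at $t=0$, was treated perturbatively in \cite{BTVkpz}. Since $e^{gh}$ solves the heat equation, $h$ has the same critical points as the field $e^{gH}$ coarse-grained with the Gaussian kernel at $l=\sqrt t$. Our results thus apply at any coupling. For short-range initial data, let $\zeta=e^{g^2C}-1$. Normalizing the mean of $e^{gH}$ to one, we have
\[
I_2=\int\zeta,\qquad I_3=3I_2^2+\iint\rd y\,\rd z\,\zeta(y)\zeta(z)\zeta(y-z).
\]
Both are positive, because $\zeta$ is positive definite, so $\Delta n$ decays as $t^{-d/4}$. For long-range data, $m_2/m_1=g$ and $\Delta n\sim\mu\,b_f(a)\,g\,s_{\sqrt t}$. For $a<d$ this decays as $t^{-a/4}$, with an amplitude exactly linear in $g$.

\subsection{Other kernels}

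Let $d=2$ and $v=r^2$, and define $U=-2\,\rd f/\rd v$ and $V=2v\,\rd U/\rd v$. The Hessian of $f$ has the eigenvalues $-U$ and $-U-V$. With all integrals taken over $v$, integration by parts gives $\int UV=-\int U^2$, $\int U^2V=-\frac23\int U^3$ and $\int vU^2V=-\frac43\int vU^3$. These identities reduce $\lambda_f$ to
\begin{equation}
\lambda_f=\frac1{\sqrt{\pi\int V^2}}\bigg[\frac{\int(UV^2-V^3/18)}{\int V^2}-\frac23\,\frac{\int vU^3}{\int vU^2}\bigg].
\end{equation}
For $f\propto(1-r^2)_+^{m+1}$ with $m>2$, we may take $U=(1-v)_+^m$. All the integrals are beta functions, and
\begin{equation}
c_f=\frac{8(2m+1)\sqrt{6m(4m^2-1)}}{27\pi\,(9m^2-1)(9m^2-4)}\,(3m^2-13m+8).
\label{eq:cf}
\end{equation}
This changes sign at $m_*=(13+\sqrt{73})/6\approx3.59$. For a short-range field with $I_3>0$, the kernel $(1-r^2)_+^5$ leaves an excess of maxima, whereas $(1-r^2)_+^4$ leaves an excess of minima. At $m=m_*$ the leading term vanishes for every such field, and $\Delta n=O(l^{-3})$ if $\int r^2|C|<\infty$.

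\subsection{A squared Gaussian field}

Finally, consider $h=H^2$ with $C(r)\sim Ar^{-a}$ and the Gaussian kernel. Now $m_1=0$, so Eq.~\eqref{eq:long} does not apply. Averages of $H^2$ cease to be asymptotically Gaussian below $a=d/2$ \cite{DM}. Their cumulants have been studied for $d=1$ in \cite{BBNP,VT}. We examine the critical points for $a$ close to $d/2$, always keeping $|a-d/2|\le d/8$.

In Eq.~\eqref{eq:X}, replace the normalization $\eta$ by $\tau$, and redefine the small parameter:
\begin{equation}
\tau^2=\begin{cases}2l^{-d}\int C^2,&a>d/2,\\ 2A^2\omega_d\,l^{-d}\ln l,&a=d/2,\\ 2A^2\omega_d\,l^{-2a}/(d-2a),&a<d/2,\end{cases}\qquad\eta=\frac{Al^{-a}}\tau .
\end{equation}
Since $C_2=2C^2$, the variance of $X$ tends to $\int\varphi^2$ for $a\ge d/2$. For $a<d/2$ it tends to $\frac{d-2a}{\omega_d}\iint\varphi(y)\varphi(y')|y-y'|^{-2a}$, which approaches $\int\varphi^2$ as $a\to d/2$. In the latter case $\eta^2=(d-2a)/2\omega_d$ is small, but it does not depend on $l$.

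As $X$ is quadratic in $H$, it can be written as $\sum_i\rho_i(\xi_i^2-1)$ with independent standard Gaussian variables $\xi_i$. The sum $\sum_i\rho_i^n$ is a cyclic integral of $n$ covariances. For $n=3$ and $n=4$, dominated convergence gives
\begin{equation}
\sum_i\rho_i^n=\eta^n\Big[\int\prod_{j=1}^n\rd y_j\,\varphi(y_j)\,|y_j-y_{j+1}|^{-a}+o(1)\Big],\qquad y_{n+1}=y_1 .
\label{eq:cycle}
\end{equation}
By Young's inequality the integrals converge absolutely for $a<2d/3$. They are continuous in $a$ and bounded on our range. For large $l$ we thus have $\sum\rho_i^4\le K\eta^4$ and $|\rho_i|\le K\eta$, where $K$ depends only on $d$. Furthermore $\Gamma_j=2^j\sum\rho_i^{j+1}\xi_i^2$ for $j\ge1$, and concavity of the logarithm gives
\[
|\chi(t)|=\prod_i(1+4t^2\rho_i^2)^{-1/4}\le(1+K\eta^2t^2)^{-c/\eta^2}.
\]
The conditions \eqref{eq:three} therefore hold for any given $j$ once $\eta$ is small, with constants independent of $a$. The proof of Eq.~\eqref{eq:KR} also applies, since it was made at fixed $l$. Now $\kappa_3=O(\eta^3)$, while $\kappa_4$ and $\kappa_5$ are $O(\eta^4)$. Equation~\eqref{eq:expansion} with $s=3$ gives
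\begin{equation}
\Delta n=\mu\Lambda+O(\eta^4)=\mu\,\eta^3(\Lambda_*+o(1)).
\label{eq:Lstar}
\end{equation}
The $o(1)$ vanishes when first $l\to\infty$ and then $a\to d/2$. The constant $\Lambda_*$ is computed from a white two-point function and the three-point function $8\prod_{i<j}|y_i-y_j|^{-d/2}$, both smoothed with $f$.

We now show that $\Lambda_*<0$. In units where $\hat f=e^{-q^2/2}$, a white spectrum has $\sigma_2^2/\sigma_1^2=d/2+1$. Before smoothing, the bispectrum is homogeneous of degree $-d/2$ on the $2d$-dimensional space $q_1+q_2+q_3=0$. Hence $\bs{TQ}=(3d/2+\deg Q)\bs Q$ for homogeneous $Q$. By Eq.~\eqref{eq:Fourier}, $-\Lambda_*$ is a positive multiple of
\begin{equation}
\Xi=(d-1)\bs\Pi-\tfrac12d(d+2)\bs\Omega .
\end{equation}
Parametrize this space isometrically by $q_j=\sqrt{2/3}\,\re(e^{2\pi ij/3}\zeta)$ with $\zeta\in\mathbb C^d$, and set $w=\sum_n\zeta_n^2$. Then $T=|\zeta|^2\ge|w|$, and $q_j^2=[T+\re(e^{4\pi ij/3}w)]/3$. The polynomials $Y_4=|w|^2-2T^2/(d+1)$ and $Y_6=\re w^3$ are harmonic, and
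\begin{equation}
12\,\Omega=\frac{d-1}{d+1}T^2-Y_4,\qquad27\,\Pi=\frac{2d-1}{2(d+1)}T^3-\frac34TY_4+\frac14Y_6 .
\end{equation}
For a homogeneous harmonic polynomial $Y$, the Fourier transform of $Ye^{-T/2}$ is $(-i)^{\deg Y}Ye^{-T/2}$ (Hecke's identity \cite{SW}). This turns $\bs{Y_4}$ and $\bs{Y_6}$ into integrals over positions, against the positive three-point function. In these integrals $T$ has a $\chi^2$ law with $d/2$ degrees of freedom. Let $z=w/T$, and let a bar denote the remaining angular average, which has a positive density. Normalizing $\bs1=1$, we find
\begin{equation}
\bs{T^2}=\frac{3d(3d+4)}4,\qquad\bs{Y_4}=\frac{d(d+4)}4\Big(\overline{|z|^2}-\frac2{d+1}\Big),\qquad\bs{Y_6}=-\frac{d(d+4)(d+8)}8\,\overline{\re z^3}.
\end{equation}
Together with $\bs{T^3}=(3d/2+4)\bs{T^2}$ and $\bs{TY_4}=(3d/2+4)\bs{Y_4}$, this gives
\begin{equation}
\Xi=\frac{d(d+4)}{864}\Big\{27d(d-2)+(d+8)\Big[3\,\overline{|z|^2}-(d-1)\,\overline{\re z^3}\Big]\Big\}.
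\end{equation}
Recall that $|z|\le1$. For $d=2$ the braces are at least $20\,\overline{|z|^2}>0$. For $d\ge3$ they are at least $27d(d-2)-(d+8)(d-1)>0$. Thus $\Lambda_*<0$.

In summary, for each $d\ge2$ there is a $\delta>0$ with the following property. If $|a-d/2|<\delta$ and $l$ is large enough, the coarse-grained square has more minima than maxima, and
\begin{equation}
-\Delta n\asymp\begin{cases}l^{-3(a-d/2)},&a>d/2,\\(\ln l)^{-3/2},&a=d/2,\\(d-2a)^{3/2},&a<d/2.\end{cases}
\label{eq:square}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $l$. In the last case the imbalance stays away from zero as $l\to\infty$, although the correlations of $h$ vanish at large distances.

\section{Conclusions}
\label{sec:concl}

To leading order, the imbalances between critical points of opposite index are all set by one combination of third moments, in any dimension. Their ratios are fixed Gaussian constants, so counting saddles as well as extrema probes the same combination.

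For polynomial and increasing functions of a Gaussian field, we have followed this combination under coarse-graining with controlled errors. The $1/l$ law is the planar case of an $l^{-d/2}$ law that holds for short-range correlations. Its sign can be interpreted only once the kernel is known. With long-range correlations and $m_1m_2\ne0$, Gaussian averaging gives the slower decay $l^{-a/2}$. The exponent then measures the range of the correlations, and the amplitude measures $m_2/|m_1|$. For the square of a Gaussian field, the imbalance can survive at arbitrarily large scales.

Two questions are left open. The error bounds have been proved for $h=F(H)$, and not for every field with a finite correlation length. Long-range fields with $m_1=0$ have been treated only for $h=H^2$ with $a$ near $d/2$.

\end{document}
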